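\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of the lonely runner gap]{A short proof of the constant factor gap in the Lonely Runner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Jing recently proved that every set $V$ of $n\ge2$ distinct positive integers satisfies
\[
 \max_{t\in\R}\min_{v\in V}\|vt\|>\frac{1+c}{2n},
\]
with an absolute constant $c>0$. We give a short, self-contained proof. A count at the endpoints of Bohr intervals shows that in a counterexample almost all speeds are nearly equal, and almost all of their ratios have height at most $2n$. Jensen's inequality and the spacing of fractions show that no such set exists.
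\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The lonely runner conjecture was posed in the 1960s by Wills~\cite{Wills} as a problem in Diophantine approximation, and Cusick~\cite{Cusick} recast it as a problem about obstructed views. The picture behind the name is due to Goddyn~\cite{BGGST}. If $n+1$ runners leave a common point of a circular track of length one, with different constant speeds, then each of them should at some moment have nobody closer than $1/(n+1)$. The survey of Perarnau and Serra~\cite{PSsurvey} describes the history and the many related problems.

Write $\T=\R/\Z$, let $\mu$ be Lebesgue measure on $\T$, and let $\|x\|$ be the distance from $x$ to $\Z$. The \emph{maximum loneliness} of a set $V$ of $n$ positive integers is
\[
 \ML(V)=\max_{t\in\T}\min_{v\in V}\|vt\|,
\]
and the conjecture says that $\ML(V)\ge1/(n+1)$. We have $\ML(V)\le\delta$ exactly when the Bohr sets
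\[
 B(v;\delta)=\{t\in\T:\|vt\|\le\delta\},\qquad v\in V,
\]
cover $\T$. For $\delta\le1/2$ each of them has measure $2\delta$, and so $\ML(V)\ge1/(2n)$.

This union bound proved hard to beat. Chen~\cite{Chen} and Perarnau and Serra~\cite{PS} gained terms of order $n^{-2}$, Tao~\cite{Tao} gained a term of order $n^{-2}\log n/(\log\log n)^2$, and Bedert~\cite{Bedert} used Riesz products to reach
\[
 \ML(V)\ge\frac1{2n}+n^{-5/3-o(1)}.
\]
The first gain of a constant factor is due to Hu and Jing~\cite{HJ}. Our aim is to give a simpler proof of their theorem.

\begin{theorem}[Hu--Jing]\label{thm:main}
For some absolute constant $c>0$, all sets $V$ of $n\ge2$ distinct positive integers satisfy
\[
 \ML(V)>\frac{1+c}{2n}.
\]
\end{theorem}

Hu and Jing also show that the uncovered measure
\[
 g(V)=\mu\{t\in\T:\|vt\|>1/(2n)\text{ for all }v\in V\}
\]
is bounded below by a positive absolute constant. We recover this as well, in Theorem~\ref{thm:measure}.

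The proof in~\cite{HJ} has two cases. When few pairs of speeds have a large common divisor, it uses a dilation inequality for interval multiplicities, proved by coloring intervals. When many pairs do, it combines the large GCD theorem of Green and Walker~\cite{GW}, a refinement of their iteration over primes, a dyadic decomposition, a sieve and a matching argument. The proof below needs neither this dichotomy nor any of these tools, and it quotes nothing beyond Jensen's inequality.

Our constant $c$ is effective but very small. Peng~\cite[Section~1.1]{Peng} reports that work following~\cite{HJ} has reached $\ML(V)>0.5275/n$ for all $n\ge2$, and $\ML(V)>0.561/n$ for large $n$. We know that work only through his report, so we have not been able to compare its methods with ours, and there may be overlap.

\subsection*{Organization}
Section~\ref{sec:setup} fixes notation, outlines the argument, and identifies the ideas taken from earlier work. Section~\ref{sec:handover} contains the geometric half of the proof and Section~\ref{sec:center} the arithmetic half. They are independent, and are put together in Section~\ref{sec:main}.

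\section{Setup and overview of the proof}\label{sec:setup}

All constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute. Logarithms are natural, $p$ is always a prime, and $\nu_p$ is the $p$-adic valuation. If $u/v=a/b$ in lowest terms, we put
\[
 H(u,v)=\max\{a,b\},\qquad D(u/v)=ab=\prod_pp^{|\nu_p(u)-\nu_p(v)|}.
\]
As in~\cite{HJ}, we call $H(u,v)$ the \emph{height} of the pair.

Fix a set $V$ of $n\ge2$ positive integers, called speeds. We use parameters
\begin{equation}\label{eq:parameters}
 0<\varepsilon\le\tfrac12,\qquad 1\le 2n\delta\le1+\varepsilon^2,\qquad \tau=\varepsilon^2\delta,
\end{equation}
where $\varepsilon$ will be a small absolute constant. Since $n\ge2$, we have $\delta+\tau<1/2$. Write $B(v)=B(v;\delta)$, and let $N(t)$ be the number of $v\in V$ with $t\in B(v)$.

The set $B(v)$ consists of $v$ intervals, centered at the points $j/v$. We look just before and just after the right endpoint of a random one. Choose $j\in\{0,\dots,v-1\}$ and $\alpha\in(\delta-\tau,\delta)$ uniformly and independently, and set
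\[
 t_v=\frac{j+\alpha}{v},\qquad t_v'=\frac{j+\alpha+\tau}{v}.
\]
Then $t_v\in B(v)$ and $t_v'\notin B(v)$, and each of these two times is uniformly distributed on a set of measure $\tau$. We say that $v$ \emph{hands over} to $u$ if $t_v\notin B(u)$ and $t'_v\in B(u)$, and we write $\pi(u,v)$ for the probability of this event. Note that $\pi(v,v)=0$. Call the speed $v$ \emph{good} if
\[
 \sum_{u\in V}\pi(u,v)\ge1-\varepsilon^2,
\]
and \emph{bad} otherwise.

Informally, the argument runs as follows. If the Bohr sets cover $\T$ with little waste, then one interval must begin about where the previous one ends, so almost every speed is good. Let $u/v=a/b$ in lowest terms. An interval of $u$ can begin where an interval of $v$ ends only if $\delta(a+b)\ge1$, and it then does so for a proportion $1/b\le\delta(1+u/v)$ of the intervals of $v$. When $v$ is the fastest speed, each of these proportions is at most $2\delta\approx1/n$. They must add up to nearly $1$, so there is no room to spare: almost every $u$ has $u\approx v$ and $b\approx n$. This leads to a set $U$ of about $n$ speeds, all within a factor $1+\varepsilon$ of each other, in which almost all pairs have height at most $2n$.

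If \emph{all} pairs in $U$ had height at most $2n$, then consecutive elements would have ratio at least $1+1/(2n)$, giving the contradiction $|U|\le1+2\varepsilon n$. This is essentially an observation of Chase recorded in~\cite[Section~1]{GW}. To allow exceptional pairs, we find a rational number $x$ for which $D(u/x)\ll n$ in an averaged sense, and apply the spacing argument to the fractions $u/x$.

The plan of pairing a geometric argument with a large GCD estimate is that of Hu and Jing, and Lemma~\ref{lem:pair} is an endpoint version of the pair calculations in~\cite{PS} and~\cite[Lemma~3.3]{HJ}. The idea of a common center $x$ comes from Koukoulopoulos and Maynard~\cite{KM} and from Green and Walker~\cite{GW}, whose ``defect'' corresponds to $D(u/x)$ and whose Lemma~4.1 is the model for our Lemma~\ref{lem:spacing}.

Two things shorten the proof. First, looking at the fastest good speed confines $U$ to a short interval. This supplies the small factor that~\cite{HJ} obtains from overlaps at common centers. Second, we need only treat sets in which most pairs, rather than a small proportion, have small height. For such sets $x$ can be chosen at random, independently at each prime, with no iteration.

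\section{Handovers between Bohr intervals}\label{sec:handover}

We begin with the estimate for a single pair of speeds.

\begin{lemma}\label{lem:pair}
Let $u,v\in V$, and write $u/v=a/b$ in lowest terms. Then
\begin{align}
 \pi(u,v)&\le\delta+(\delta+\tau)\min\Big\{\frac uv,\frac2{\varepsilon^2}\Big\},\label{eq:size}\\
 \pi(u,v)&\le\frac1b+2\tau\frac uv.\label{eq:height}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $v$ hands over to $u$. Let $k$ be the integer nearest to $ut_v'$, and put $r=kb-aj$. Since $ut'_v-k=(a(\alpha+\tau)-r)/b$, we have
\begin{equation}\label{eq:conditions}
 aj\equiv-r\pmod b,\qquad |a(\alpha+\tau)-r|\le\delta b.
\end{equation}
As $t_v<t_v'$ and $t_v\notin B(u)$, we also have $a\alpha-r<-\delta b$. Thus $\delta b+a\alpha<r\le\delta b+a(\alpha+\tau)$, and $r$ lies in the fixed interval
\[
 J=\big(\delta b+(\delta-\tau)a,\ \delta b+(\delta+\tau)a\big).
\]
For a given integer $r$, the two conditions in~\eqref{eq:conditions} are independent. The first has probability $1/b$, because $b\mid v$ and $\gcd(a,b)=1$. The second confines $\alpha$ to an interval of length $2\delta b/a$. Therefore
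\[
 \pi(u,v)\le\frac{|J\cap\Z|}{b}\min\Big\{1,\frac{2b}{\varepsilon^2a}\Big\}.
\]
All elements of $J$ are positive, so $|J\cap\Z|\le\delta b+(\delta+\tau)a$, which gives~\eqref{eq:size}. The length of $J$ is $2\tau a$, so $|J\cap\Z|\le1+2\tau a$, which gives~\eqref{eq:height}.
\end{proof}

The first bound will force the speeds to be close together, and the second will then force their heights to be small.

\begin{proposition}\label{prop:structure}
Suppose that $\varepsilon$ is sufficiently small and that at most $4\varepsilon^4n$ speeds are bad. Then $n\gg1/\varepsilon$, and there is a set $U\subseteq V$ with
\[
 |U|\ge n/2,\qquad \max U\le(1+\varepsilon)\min U,
\]
such that every $v\in U$ has $H(u,v)\le2n$ for at least $\frac56|U|$ elements $u\in U$.
\end{proposition}

\begin{proof}
Let $G$ be the set of good speeds, which is nonempty. By~\eqref{eq:size} we always have $\pi(u,v)\ll1/(\varepsilon^2n)$, so the bad speeds $u$ contribute $O(\varepsilon^2)$ to $\sum_u\pi(u,v)$. Hence
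\begin{equation}\label{eq:good}
 \sum_{u\in G}\pi(u,v)\ge1-O(\varepsilon^2)\qquad\text{for every }v\in G.
\end{equation}
Also, \eqref{eq:size} and~\eqref{eq:parameters} give
\begin{equation}\label{eq:comparable}
 \pi(u,v)\le\frac{1+u/v+O(\varepsilon^2)}{2n}\qquad\text{whenever }u\le2v.
\end{equation}

Let $w=\max G$. Taking $v=w$ in these two estimates, and using $|G|\le n$, we obtain
\[
 \sum_{u\in G}\Big(1-\frac uw\Big)\ll\varepsilon^2n.
\]
Put $U=\{u\in G:u\ge w/(1+\varepsilon)\}$. The terms of the last sum are nonnegative, and those with $u\notin U$ exceed $\varepsilon/2$. It follows that $|U|\ge n-O(\varepsilon n)$.

Now fix $v\in U$, and let $k$ be the number of $u\in U$ with $H(u,v)>2n$. Each of these $u$ has $b>2n/(1+\varepsilon)$, so $\pi(u,v)\le(1/2+O(\varepsilon))/n$ by~\eqref{eq:height}. Every other $u\in G$ has $u/v\le1+\varepsilon$, so $\pi(u,v)\le(1+O(\varepsilon))/n$ by~\eqref{eq:comparable}. Since $\pi(v,v)=0$, the bound~\eqref{eq:good} yields
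\[
 1\le\frac{n-1-k/2}{n}+O(\varepsilon).
\]
In other words, $1+k/2\ll\varepsilon n$. This shows that $n\gg1/\varepsilon$. For small $\varepsilon$ we also get $|U|\ge n/2$ and $k\le|U|/6$, as required.
\end{proof}

\section{A rational center for speeds of small height}\label{sec:center}

The function $\log D(u/v)$ is a metric on the positive rationals, and it is a sum of contributions from the primes. We show that if most distances in a set are at most $2\log h$, then there is a point whose distance to the set is at most $\log h+O(1)$, in an averaged sense.

\subsection{The choice at one prime}
If the $p$-adic valuation is almost constant on the set, we give the center the median valuation. Otherwise we guess the valuation from a two-sided geometric distribution, the familiar entropy maximizer for a given mean absolute value.

\begin{lemma}\label{lem:local}
Let $X,Y$ be identically distributed random integers taking finitely many values, and suppose that
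\[
 \PP(X=i,\,Y=j)\le\tfrac32\,\PP(X=i)\,\PP(Y=j)\qquad\text{for all }i,j.
\]
Then for every prime $p$ there is a random integer $K$, independent of $X$, such that
\begin{equation}\label{eq:local}
 -\E_X\log\E_K\,p^{-\frac34|X-K|}\le\tfrac38\,\E|X-Y|\log p+O(p^{-6/5}\log p).
\end{equation}
\end{lemma}

\begin{proof}
After an integer translation, we may assume that $0$ is a median of $X$. Put $\rho=\E|X|$ and $d=\frac12\E|X-Y|$, so that the main term in~\eqref{eq:local} is $\frac34d\log p$.

For $y\in\Z+\frac12$, let $\theta_y$ be the probability that $y$ lies between $0$ and $X$. Then $\theta_y\le1/2$ and $\sum_y\theta_y=\rho$. The probability that $y$ separates both $X$ and $Y$ from $0$ is at most $\frac32\theta_y^2$, so $y$ lies between $X$ and $Y$ with probability at least $2\theta_y-3\theta_y^2$. Summing over $y$ gives $d\ge\sum_y(\theta_y-\frac32\theta_y^2)$, and therefore
\begin{equation}\label{eq:rho}
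 \rho\le4d,\qquad \rho\le d+\tfrac32\rho^2.
\end{equation}

If $\rho\le p^{-3/5}$, take $K=0$. The left side of~\eqref{eq:local} is then $\frac34\rho\log p$, and the second bound in~\eqref{eq:rho} finishes the proof.

If $\rho>p^{-3/5}$, let $K$ have the distribution
\[
 \PP(K=k)=\frac1{1+2\rho}\Big(\frac{\rho}{1+\rho}\Big)^{|k|},\qquad k\in\Z.
\]
Keeping only the event $K=X$, we see that the left side of~\eqref{eq:local} is at most
\[
 S=\rho\log(1+1/\rho)+\log(1+2\rho).
\]
By~\eqref{eq:rho} and the inequality $\log(1+z)\le z$,
\[
 S\le d\log(1+1/\rho)+\tfrac72\rho\le d\big(\tfrac35\log p+15\big).
\]
This is at most $\frac34d\log p$ when $\log p\ge100$. For the finitely many remaining primes any bounded error is allowed in~\eqref{eq:local}, and we use instead
\[
 S\le1+\log(1+8d)\le\tfrac34d\log2+O(1).\qedhere
\]
\end{proof}

\subsection{Combining the primes}
The errors in Lemma~\ref{lem:local} have a convergent sum, so we can make all the choices at once.

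\begin{proposition}\label{prop:center}
Let $U$ be a set of $m\ge1$ positive integers. Suppose that every $v\in U$ has $H(u,v)\le h$ for at least $\frac56m$ elements $u\in U$. Then there is a positive rational $x$ such that
\[
 \sum_{u\in U}D(u/x)^{-3/4}\gg m\,h^{-3/4}.
\]
\end{proposition}

\begin{proof}
Choose $(u,v)$ uniformly from the set $\Omega$ of ordered pairs in $U\times U$ of height at most $h$. By symmetry $u$ and $v$ have the same distribution, and each element of $U$ has probability between $5m/(6|\Omega|)$ and $m/|\Omega|\le6/(5m)$. Since $|\Omega|\le m^2$,
\[
 \PP(u=u_0,\,v=v_0)\le\frac1{|\Omega|}\le\frac{36}{25}\,\PP(u=u_0)\,\PP(v=v_0)
\]
for all $u_0,v_0\in U$. Thus Lemma~\ref{lem:local} applies to $X=\nu_p(u)$ and $Y=\nu_p(v)$.

Let $p$ run over the primes dividing some element of $U$. Take the random integers $K_p$ given by the lemma, independent of each other and of $(u,v)$, and set $x=\prod_pp^{K_p}$. By independence, Jensen's inequality and~\eqref{eq:local},
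\begin{align*}
 \E_u\E_x\,D(u/x)^{-3/4}
 &=\E_u\prod_p\E_{K_p}\,p^{-\frac34|\nu_p(u)-K_p|}\\
 &\ge\exp\Big(\sum_p\E_u\log\E_{K_p}\,p^{-\frac34|\nu_p(u)-K_p|}\Big)\\
 &\gg\exp\Big(-\tfrac38\,\E\log D(u/v)\Big)\ge h^{-3/4},
\end{align*}
where the last step uses $D(u/v)\le h^2$. Fix a value of $x$ for which $\E_uD(u/x)^{-3/4}$ is at least its mean. No element of $U$ has probability greater than $6/(5m)$, so this $x$ has the required property.
\end{proof}

\subsection{Fractions in a short interval}
In the other direction, the same sum is small when the elements of $U$ are close together.

\begin{lemma}\label{lem:spacing}
If $W$ is a set of $m\ge1$ positive rationals with $\max W\le(1+\varepsilon)\min W$, then
\[
 \sum_{y\in W}D(y)^{-3/4}\le1+4\varepsilon^{3/4}m^{1/4}.
\]
\end{lemma}

\begin{proof}
Suppose that $a/b<a'/b'$ are reduced fractions with $ab\le L$ and $a'b'\le L$. Then $ab'<a'b$ and $(ab')(a'b)\le L^2$, so $ab'\le L$ and
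\[
 \frac{a'/b'}{a/b}=\frac{a'b}{ab'}\ge1+\frac1L.
\]
Hence, if $k$ elements of $W$ have $D(y)\le L$, then $1+\varepsilon\ge(1+1/L)^{k-1}$, and so $L\ge(k-1)/\varepsilon$. When $W$ is listed in nondecreasing order of $D$, its $k$th element therefore has $D(y)\ge\max\{1,(k-1)/\varepsilon\}$. The lemma follows from $\sum_{1\le i<m}i^{-3/4}\le4m^{1/4}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The two preceding sections show that a fixed proportion of the speeds must be bad.

\begin{proposition}\label{prop:bad}
There is an absolute constant $\varepsilon\in(0,1/2]$ such that, for every set of $n\ge2$ speeds and every $\delta$ satisfying~\eqref{eq:parameters}, more than $4\varepsilon^4n$ speeds are bad.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be small, and suppose that at most $4\varepsilon^4n$ speeds are bad. Take $U$ from Proposition~\ref{prop:structure}, and then $x$ from Proposition~\ref{prop:center} with $h=2n$. Lemma~\ref{lem:spacing}, applied to the numbers $u/x$, gives
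\[
 n^{1/4}\ll\sum_{u\in U}D(u/x)^{-3/4}\le1+4\varepsilon^{3/4}n^{1/4}.
\]
Proposition~\ref{prop:structure} also gives $n\gg1/\varepsilon$. Hence $1\ll n^{-1/4}+\varepsilon^{3/4}\ll\varepsilon^{1/4}$, which is false once $\varepsilon$ is a sufficiently small absolute constant.
\end{proof}

From now on $\varepsilon$ is this constant. It remains to check that an economical covering has few bad speeds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\varepsilon^8$ and $\delta=(1+c)/(2n)$, and suppose that $\ML(V)\le\delta$. Then $N\ge1$ everywhere. With $Z=\{t:N(t)\ge2\}$, we have
\[
 \sum_{v\in V}\mu(Z\cap B(v))=\int_ZN\dd\mu\le2\int_\T(N-1)\dd\mu=2\varepsilon^8.
\]
The time $t_v'$ lies in $B(u)$ for some $u\ne v$. If $t_v\notin Z$, then $t_v\notin B(u)$, and so $v$ hands over to $u$. Therefore
\[
 \sum_{u\in V}\pi(u,v)\ge1-\PP(t_v\in Z)\ge1-\frac{\mu(Z\cap B(v))}{\tau}.
\]
Every bad speed thus has $\mu(Z\cap B(v))>\varepsilon^2\tau\ge\varepsilon^4/(2n)$. So at most $4\varepsilon^4n$ speeds are bad, contrary to Proposition~\ref{prop:bad}.
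\end{proof}

We close with the bound on the uncovered measure. The one new issue is that $t'_v$ may be uncovered. We deal with it by the standard covering argument behind the one-dimensional Hardy--Littlewood maximal inequality.

\begin{theorem}\label{thm:measure}
Every set $V$ of $n\ge2$ distinct positive integers has $g(V)>\varepsilon^{16}/20$.
\end{theorem}

\begin{proof}
Suppose that $g=g(V)\le\varepsilon^{16}/20$. This time take $\delta=1/(2n)$ and $Z=\{t:N(t)\ne1\}$. Since $N$ has mean $1$, we have $\int_\T\max\{N-1,0\}\dd\mu=g$ and $\mu(Z)\le2g$.

Let $I$ run over the intervals of all the sets $B(v)$, whose lengths add up to $1$. Let $2I$ be the arc with the same center and twice the length. Put $\lambda=\varepsilon^8/2$, and call $I$ \emph{exceptional} if $\mu(Z\cap2I)>\lambda\mu(2I)$. Among the arcs $2I$ with $I$ exceptional, choose a minimal subfamily with the same union. It covers no point three times, because among three arcs through a point one lies in the union of the other two. The union therefore has measure at most $2\mu(Z)/\lambda\le4g/\lambda$. The exceptional intervals $I$ lie in this union, and the integral of $N$ over it is at most $4g/\lambda+g$, so this bounds their total length. Consequently
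\[
 \sum_{v\in V}\mu(Z\cap B(v;2\delta))\le\sum_I\mu(Z\cap2I)\le2\lambda+2\Big(\frac{4g}\lambda+g\Big)\le2\varepsilon^8.
\]

If neither $t_v$ nor $t'_v$ lies in $Z$, then $v$ hands over to some speed. These two times are uniform on disjoint subsets of $B(v;2\delta)$, each of measure $\tau$. Hence every bad speed has $\mu(Z\cap B(v;2\delta))>\varepsilon^2\tau=\varepsilon^4/(2n)$. Again at most $4\varepsilon^4n$ speeds are bad, contrary to Proposition~\ref{prop:bad}.
\end{proof}

\end{document}
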